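\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\ea}{\mathsf a}
\newcommand{\eb}{\mathsf b}
\newcommand{\ec}{\mathsf c}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}

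\title{Tropical $\psi$ classes in genus one by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the tropical $\psi$ class on a one-dimensional family of genus-one tropical curves from the fibers that have a vertex of genus one. This gives a short proof of the correspondence theorems of Cavalieri, Gross and Markwig for the pencil of plane cubics and for admissible covers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
The purpose of this paper is to simplify the proofs of the correspondence theorems of Cavalieri, Gross and Markwig \cite[Theorems A and B]{CGM}. Both say that, on a family of geometric origin, the tropical $\psi$ class reproduces the degree $1/24$ of the algebraic class on $\Mbar_{1,1}^{\mathrm{alg}}$. The principal one concerns a pencil of cubics.

\begin{mainthm}[Propositions \ref{prop:family}, \ref{prop:cycle}, \ref{prop:pencil}]\label{thm:A}
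Let $B\subset \WS_8(\mathbb{TP}^2,3)$ be the locus of well-spaced genus-one tropical cubics whose marks are sent to eight given general points. Then $B$ is one-dimensional, and it carries a cycle $\alpha_B$ and a family of $17$-marked tropical curves. For $i=1,\dots,8$, let $f_i\colon B\to\Mbar_{1,\{i\}}$ be obtained by keeping only the $i$-th mark. Then
\[
\frac{\deg(f_i^*\psi_i\cdot\alpha_B)}{\deg(f_{i*}\alpha_B)}=\frac{432}{24\cdot 432}=\frac1{24}.
\]
\end{mainthm}

The same method applies to Hurwitz spaces.

\begin{mainthm}[Proposition \ref{prop:covers}]\label{thm:B}
For $d\geq2$, let $(B_d,\alpha_{B_d})$ be the weighted space of genus-one admissible covers with profile $((d),(d),(2,1^{d-2}),(2,1^{d-2}))$ defined in \cite[\S7.2]{CGM}. Let $f\colon B_d\to\Mbar_{1,1}$ remember the source and one totally ramified leg. Then
\[
\frac{\deg(f^*\psi_1\cdot\alpha_{B_d})}{\deg(f_*\alpha_{B_d})}=\frac1{24}.
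\]
\end{mainthm}

The idea is to work with the one-marked family throughout. Let $j$ be the length of the cycle of a fiber, and let $t$ be the distance along its leg. Wherever $j>0$, the function $t$ trivializes the cotangent line bundle. The numerator and the denominator can therefore both be read off at the points where $j=0$.

\begin{mainthm}[Theorem \ref{thm:local}]\label{thm:C}
Let $\alpha$ be a cycle on a compact one-dimensional tropical space $B$, and let $f\colon B\to\Mbar_{1,1}$ be a morphism. For $b\in B$, choose a germ $\delta_b$ on $B$ such that $t+\delta_b$ is affine along the leg over $b$. If $\delta_b$ is affine for all but finitely many $b$ with $j(b)=0$, then
\[
\deg(f^*\psi_1\cdot\alpha)=\sum_{j(b)=0}\ord_b\delta_b,
\qquad
\deg(f_*\alpha)=2\sum_{j(b)=0}\ord_b j,
\]
where $\ord_b$ is the $\alpha$-weighted sum of the outgoing slopes at $b$.
\end{mainthm}

In the pencil a single curve contributes, up to the labeling of its legs. Its image is the cubic through the eight points whose equation has no $xy$ term. That cubic has one of two shapes, and $\ord j:\ord\delta$ is accordingly $(1+2):\frac14$ or $(2+6):\frac23$. Both ratios equal $12$.

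\subsection{Context and earlier work}
The proof of Theorem \ref{thm:A} in \cite{CGM} finds the two degrees separately. For the numerator, it takes the points horizontally stretched, lists all curves of the pencil, moves $\psi_i$ to the $17$-marked family by a pull-back formula, and inspects the eight marks. For the denominator, it invokes the count of elliptic curves with fixed $j$-invariant \cite{KM} and the count of twelve rational cubics. The balancing of $\alpha_B$ rests on \cite{Tor}.

We use none of these steps. From \cite{CGM} we take only definitions, and the points may be in any general position. Our outside inputs are two standard facts, stated in \S\ref{sec:rational}: rational curves through general points are simple, and the tropical Cramer rule. A determinant formula from \cite{GM} gives the number $432$, but is not needed for the ratio.

Cavalieri and Gross \cite{CG} later showed that, under suitable hypotheses, tropical $\psi$ classes are tropicalizations of algebraic ones. To deduce Theorem \ref{thm:A} that way, one would have to compare $B$, with its weights and affine structure, to the tropicalization of a logarithmic family. Cela and Koyama \cite{CK1,CK2} derived weights on spaces of well-spaced maps from algebraic geometry and used them to recompute the degree of $j$.

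Several ideas below are borrowed. Counting curves with very small $j$ is due to Kerber and Markwig \cite[\S7]{KM}, and is done for well-spaced curves in \cite{CK2}. Lemma \ref{lem:distance} and Proposition \ref{prop:family} reprove what we need from \cite[\S\S3--6]{CGM}. The forest argument in Lemma \ref{lem:R} comes from \cite{Mik}, and the balancing argument adapts the wall-crossing of \cite{GM,GKM}. What we add is that the numerator localizes at the same curves as the denominator, so that the two can be compared term by term.

\subsection{Future directions}
Theorem \ref{thm:C} does not depend on the origin of the family. It would be interesting to carry out the local comparison for elliptic curves of any degree in toric varieties, with the weights of \cite{CK1}.

\subsection{Structure of the paper}
Section \ref{sec:local} proves Theorem \ref{thm:C}. Section \ref{sec:pencil} constructs the cycle and the family on the pencil. Section \ref{sec:corr} evaluates the local terms.

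\subsection{Notation}
The \emph{core} of a genus-one tropical curve is its cycle, or its genus-one vertex if there is no cycle. The length of the core is $j\in[0,\infty]$. Piecewise linear functions have integer slopes. Such a function on a graph is \emph{harmonic} if its outgoing slopes add up to zero at every point.

\section{Localizing the $\psi$ class}\label{sec:local}

In this section we recall the definitions of \cite[\S\S3, 6]{CGM} for a base of dimension one, and prove the localization formula.

\subsection{Cycles and families}
Let $B$ be a compact tropical space of dimension one. This is a finite metric graph, possibly with points at infinity, together with a sheaf of groups $\Aff_B$ of real-valued piecewise linear functions that contains the constants. A real-valued piecewise linear function is constant near each point at infinity.

Give each edge $e$ a rational weight $\alpha(e)$. For a germ $\varphi$ at $b$, let $\ord_b\varphi$ be the weighted sum of its outgoing slopes. The weights form a \textbf{cycle} if every affine germ has order zero. A segment on which $\varphi$ is linear contributes opposite amounts at its two ends, so
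\begin{equation}\label{eq:sum}
\sum_{b\in B}\ord_b\varphi=0\qquad\text{for every piecewise linear }\varphi\colon B\to\R .
\end{equation}

\begin{definition}
A \textbf{family of tropical curves} is a piecewise linear family $\mc C\to B$ of stable marked metric graphs with vertex genera, together with a sheaf $\Aff_{\mc C}$ containing the pull-back of $\Aff_B$, such that at every $x\in\mc C_b$:
\begin{itemize}
\item[(F1)] the restrictions of affine germs to $\mc C_b$ are exactly the harmonic germs if $x$ is finite and of genus zero, and are constant otherwise;
\item[(F2)] an affine germ that is constant on $\mc C_b$ is pulled back from $\Aff_{B,b}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:distance}
Let $e$ be an open leg or an open bounded edge of $\mc C_b$.
\begin{enumerate}
\item Let $u$ be a piecewise linear function near $e$ with slope one along the fibers. There is a germ $\varphi$ at $b$, unique modulo $\Aff_{B,b}$, such that $u+\varphi$ is affine at some point of $e$. It is then affine at every point of $e$.
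\item If $e$ starts at a trivalent vertex $v$ of genus zero, the distance from $v$ is affine along $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $x\in e$, (F1) gives an affine germ with slope one on $\mc C_b$. On nearby fibers it is linear with integer slope, and this slope is one by continuity. So the germ is $u+\varphi_x$, with $\varphi_x$ a function on $B$. By (F2) the class of $\varphi_x$ modulo $\Aff_{B,b}$ is unique. It is therefore locally constant in $x$, hence constant.

(2) The vertex $v$ persists in nearby fibers. By (F1) there is an affine germ $g$ at $v$ with slopes $1,-1,0$, the first along $e$. On the third flag $g$ equals $g(v)$, so $g(v)$ is an affine function on $B$ by (F2). Along $e$, the affine germ $g-g(v)$ is the distance from $v$. Now apply (1).
\end{proof}

\subsection{The two degrees}
Let $\mc C\to B$ be a family of one-marked genus-one curves, with moduli map $f\colon B\to\Mbar_{1,1}$, and let $\alpha$ be a cycle on $B$. On the leg, let $t$ be the distance from the core. By Lemma \ref{lem:distance}(1), at each $b$ there is a germ $\delta_b$ for which $t+\delta_b$ is affine along the open leg.

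By definition, the local sections of the cotangent line bundle are the functions that are affine on the open leg near the marked point and grow towards it with slope one. Thus $t+\delta_b$ is a local section. A \textbf{rational section} is a function $t+\varphi$, with $\varphi\colon B\to\R$ piecewise linear, such that in each direction at each $b$ the germ $\delta_b-\varphi$ agrees with some element of $\Aff_{B,b}$. Given a rational section, one has
\begin{equation}\label{eq:psi}
\deg(f^*\psi_1\cdot\alpha)=\sum_{b\in B}\ord_b(\delta_b-\varphi).
\end{equation}
The sign is the one for which $\psi$ has degree one on $\Mbar_{0,4}$.

The degree of $j_*\alpha$ is the number of points of $B$ where $j$ takes a given general value, each counted with its weight times the absolute slope of $j$. As in \cite[\S7]{CGM}, $\deg(f_*\alpha)=2\deg(j_*\alpha)$, because a general one-marked curve has two automorphisms.

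\begin{theorem}\label{thm:local}
The germ $\delta_b$ is affine whenever $j(b)>0$. If it is affine for all but finitely many $b$, then a rational section exists, and
\[
\deg(f^*\psi_1\cdot\alpha)=\sum_{j(b)=0}\ord_b\delta_b,
\qquad
\deg(f_*\alpha)=2\sum_{j(b)=0}\ord_b j .
\]
\end{theorem}

\begin{proof}
If $j(b)>0$, the only vertex of $\mc C_b$ is trivalent of genus zero. By Lemma \ref{lem:distance}(2), $t$ is affine, and hence so is $\delta_b$.

Suppose $\delta_z$ is not affine, and normalize it by $\delta_z(z)=0$. It serves as $\delta_b$ for $b$ near $z$, so it is affine on a punctured neighborhood of $z$. Set $\varphi=\delta_z$ close to each such $z$. Continue $\varphi$ on each edge with the opposite slope until it returns to zero, and extend it by zero. Then $t+\varphi$ is a rational section. By \eqref{eq:sum}, the right side of \eqref{eq:psi} is $\sum_b\ord_b\delta_b$, and the terms with $j(b)>0$ vanish.

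If $0<j(b)<\infty$, the two distances from the vertex along the loop are affine by Lemma \ref{lem:distance}(2). Their sum $j$ is then affine at $b$ by (F2). So for general $\varepsilon>0$, the function $\min(j,\varepsilon)$ has order zero except where $j=0$ or $j=\varepsilon$. Its orders at the latter points add up to $-\deg(j_*\alpha)$. Apply \eqref{eq:sum}.
\end{proof}

\section{The pencil of cubics}\label{sec:pencil}

This section constructs the objects in Theorem \ref{thm:A} and describes them near $j=0$.

We consider balanced maps $h\colon\Gamma\to\R^2$ with integer slopes. The source $\Gamma$ is stable of genus one, and its cycle, if it has one, is oriented. It has eight contracted legs $x_1,\dots,x_8$, and three labeled legs of each of the slopes $(-1,0)$, $(0,-1)$, $(1,1)$. The map is \textbf{well-spaced} \cite{RSW} if, for every line containing the image of a neighborhood of the core, the least distance from the core to a flag leaving that line is attained by at least three flags.

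Well-spaced maps form a finite cone complex, whose extended complex is $\WS_8(\mathbb{TP}^2,3)$. The lattice $N_\sigma$ of a cone $\sigma$ is given by integer edge lengths and integer vertex positions. Put $\ev=(h(x_1),\dots,h(x_8))$. For points $p_1,\dots,p_8\in\R^2$, let $B$ be the fiber of $\ev$ over $(p_1,\dots,p_8)$, together with its limit points at infinity.

\subsection{Rational cubics}\label{sec:rational}
A plane tropical cubic is dual to a subdivision of the triangle $\Delta$ with vertices $(0,0)$, $(3,0)$, $(0,3)$. The only interior lattice point of $\Delta$ is $q=(1,1)$. When speaking of vertices and edges of a plane cubic we ignore the marks. The \emph{multiplicity} of a trivalent vertex is twice the area of its dual triangle.

We assume that the $p_i$ avoid finitely many hyperplanes in $\R^{16}$. In particular we may assume the following.
\begin{itemize}
\item[(G1)] The linear map $\ev$ is surjective on the span of each cone that meets $B$.
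\item[(G2)] Every rational cubic through the $p_i$ is simple \cite[Proposition 4.11]{Mik}. It is trivalent and immersed, it has nine distinct ends, and its subdivision has one triangle for each vertex and one parallelogram for each crossing. Moreover, no $p_i$ is a vertex or the midpoint of an edge.
\item[(G3)] Up to an additive constant, exactly one tropical polynomial supported on the nine boundary lattice points of $\Delta$ defines a curve through the $p_i$.
\end{itemize}
Condition (G3) is the tropical Cramer rule \cite[\S5]{RST}: if every maximal minor of an $8\times9$ matrix is tropically nonsingular, then the tropical hyperplanes given by its rows meet in exactly one point. It applies to the matrix $(\langle m,p_i\rangle)$, since distinct terms of a minor are distinct linear forms in the $p_i$.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item For any tropical cubic through the $p_i$, at most one lattice point of $\Delta$ is not a vertex of the dual subdivision.
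\item Exactly one rational cubic $R$ through the $p_i$ has a vertex of multiplicity greater than one. It has either
\begin{itemize}
\item[(E)] two vertices of multiplicity two, joined by an edge of weight two, or
\item[(V)] one vertex of multiplicity three, whose dual triangle has $q$ in its interior.
\end{itemize}
All other vertices and edges of rational cubics through the $p_i$ have multiplicity and weight one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $i$, choose two vertices $m_i,m_i'$ of the subdivision whose monomials are dominant at $p_i$. A circuit among the segments $m_im_i'$ would give a nontrivial relation $\sum\pm\langle m_i-m_i',p_i\rangle=0$, which general points do not satisfy. So the eight segments form a forest, and it has at least nine vertices.

(2) By (G2), the subdivision of a rational cubic uses all boundary lattice points. If it also uses $q$, all multiplicities and weights are one. If it does not, the cubic is the curve $R$ given by (G3). Conversely, $R$ bounds no compact region, so it is a tree, and it has nine ends by (1). By (G2) its subdivision is a triangulation. The point $q$ lies inside an edge or inside a triangle, and Pick's formula gives (E) or (V).
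\end{proof}

\subsection{The points of $B$ and the weights}

\begin{lemma}\label{lem:types}
Every finite point of $B$ is of one of three kinds.
\begin{itemize}
\item[(a)] The core is a cycle whose slopes generate $\Z^2$.
\item[(b)] The map is a rational cubic with a genus-one vertex or a contracted loop added, either at a vertex or at the midpoint of a bounded edge.
\item[(c)] We are in case \textup{(E)}, and the map is $R$ with a segment of the weight-two edge replaced by two edges of weight one. The segment is centered, or contains an endpoint of that edge.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose the image of the core contains a circle. The circle must bound the region dual to $q$. Its sides are dual to segments $qm$, and these are primitive. So the vectors $m-q$, rotated by a right angle, are slopes of the cycle. Consecutive segments $qm,qm'$ span at least three triangles, each inside a cell of the subdivision. Each one that is not unimodular contains its own unused lattice point. By Lemma \ref{lem:R}(1) one of the triangles is unimodular, which gives (a).

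Otherwise the image of the core is a tree $T$. Replace the core by $T$, adding the weights of overlapping edges, and stabilize. The result is a rational cubic $R'$ through the $p_i$.

Suppose $T$ is not a point. The cycle covers each edge of $T$ at least twice. By Lemma \ref{lem:R}(2), $R'=R$, and $T$ is a segment of the weight-two edge, covered exactly twice with a primitive slope $\pm u$. At any point of $T$, no set of flags of $R$ outside $T$ has sum $\pm u$. Balancing therefore rules out contracted edges in the cycle. Each endpoint of the weight-two edge has just two flags leaving its line, so well-spacedness gives (c).

Suppose $T$ is a point, and let $K$ be the largest connected contracted subgraph containing the core. By (G2), two or three non-contracted flags leave $K$, and no proper nonempty subset of them has sum zero. So they all start at one vertex $v$. Some line through $T$ is left by exactly two of them, so well-spacedness puts $v$ on the core. If there are only two flags, well-spacedness for the line containing them makes $T$ the midpoint of a bounded edge. By (G2), $K$ carries no mark. By stability $K$ is $v$ or a loop at $v$, which gives (b).
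\end{proof}

In (a), closing up the cycle imposes two independent conditions, so the cone has dimension $17-\sum_v(\val(v)-3)$. The maps of kinds (b) and (c) in $B$ depend on at most one parameter. By (G1), $B$ is thus a graph whose edges lie in cones of dimension $17$. It has finitely many points with $j=0$, and none of them is at infinity.

\begin{definition}\label{def:weights}
For an edge $e$ of $B$ in the cone $\sigma$, set
\[
\alpha_B(e)=w(\sigma)\,[\Z^{16}:\ev(N_\sigma)].
\]
Here $w=1$ in (a), for a centered segment in (c), and for a loop at the midpoint of the weight-two edge. For a loop at the vertex of multiplicity three, $w=2$. In all other cases $w=0$.
\end{definition}

\begin{remark}
In \cite[\S7.1]{CGM} the cycle is defined for horizontally stretched points, and these fall under (E). Indeed, if the $p_i$ lie on a line of small negative slope, the polynomial of $R$ has nine slopes and eight breaks along that line. The monomials $(1,2)$ and $(1,0)$ have consecutive slopes, so they are the dominant pair at some $p_i$. This persists when the points are perturbed.

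In case (E), $w$ is the function $\alpha_U$ of \cite{CGM}. Here automorphisms are those of the oriented curve, and a doubled segment ending at a vertex counts as a loop at that vertex. The index is the multiplicity of the intersection product that defines $\alpha_B$ there. In both cases, $w$ is the multiplicity of \cite[Tables 1 and 2]{CK2}, pulled back to the double cover that orients the cycle.
\end{remark}

\begin{lemma}\label{lem:star}
A point $z\in B$ with $j(z)=0$ meets an edge of nonzero weight exactly when it is $R$ with a genus-one vertex at the midpoint of the weight-two edge, or at the vertex of multiplicity three. These edges are as follows.
\[
\begin{array}{c|l|c|c|c|c}
\text{case}&\text{the core becomes}&\text{edges of }B&w&j&\delta\\ \hline
\mathrm{(E)}&\text{a contracted loop}&1&1&s&0\\
\mathrm{(E)}&\text{two parallel edges}&1&1&2s&s/4\\ \hline
\mathrm{(V)}&\text{a contracted loop}&1&2&s&0\\
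\mathrm{(V)}&\text{a triangle}&2&1&3s&s/3
\end{array}
\]
Each new edge has length $s$, each edge adjacent to the core is shortened by $\delta$, and the rest of the map does not change.
\end{lemma}

\begin{proof}
The edges of kinds (b) and (c) are given by Definition \ref{def:weights}. Two parallel edges of length $s$ take up lattice length $s/2$ from each adjacent edge of weight two, which shortens it by $s/4$. For a loop or for two parallel edges, the two orientations give isomorphic maps.

Along an edge of kind (a), the genus-one vertex becomes a trivalent graph with at most three outer flags, whose cycle has at least three edges. So it becomes a triangle, with outer slopes $v_1,v_2,v_3$. The slopes $u_k$ of the sides satisfy $u_{k-1}-u_k=v_k$. They are thus the vertices of a lattice copy of the dual triangle. The closing condition $\sum l_ku_k=0$, with lengths $l_k>0$, says that $0$ is an interior point of this copy. Hence the vertex is the one in (V), and the $u_k$ are determined.

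The point $0$ cuts the copy into three unimodular triangles, so it is the barycenter. Therefore $l_1=l_2=l_3=s$ and $u_k=(v_{k+1}-v_k)/3$. This map is obtained by cutting $s/3$ off each of the three edges and joining the cut points. Its two orientations are not isomorphic.
\end{proof}

\subsection{The family}
Let $\mc C\to B$ be the piecewise linear family of source curves. Its affine structure is given by cross ratios \cite[\S4.1]{CGM}, which we describe with trees as in \cite[\S2.1]{CG}.

A \emph{chart} is a finite tree with at least three open ends, mapped by a local isometry onto an open set of finite genus-zero points of a fiber. It deforms to nearby fibers. For distinct ends $\ea,\eb,\ec$, let $\xi_{\ea\eb|\ec}(x)$ be the signed distance, along the path from $\ea$ to $\eb$, from the projection of $\ec$ to the projection of $x$. This function is harmonic on fibers. Its value on a fourth end is a function on $B$, called a \textbf{cross ratio}.

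The cross ratios and the constants generate $\Aff_B$, and together with the functions $\xi$ they generate $\Aff_{\mc C}$. A leg at a genus-one vertex meets no chart. On such a leg we add the distance from its base as a generator; in the neighboring fibers this is already one of the $\xi$.

Forgetting all marks but $x_i$ retracts each fiber onto its core and the path to $x_i$, cut off at the first point at infinity. Call the result $\mc C_i$. A function on $\mc C_i$ is affine if its pull-back to $\mc C$ is.

\begin{proposition}\label{prop:family}
Both $\mc C\to B$ and $\mc C_i\to B$ are families of tropical curves.
\end{proposition}

\begin{proof}
For $\mc C$, conditions (F1) and (F2) are immediate at points that lie in no chart. At any other point $x$, finitely many charts fit into a single one, namely their union in the universal cover. Modulo cross ratios, $\xi_{\ea\eb|\ec}$ does not depend on $\ec$; write $\xi_{\ea\eb}$ for its class. Then
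\[
\xi_{\ea\eb}+\xi_{\eb\ea}=0,\qquad \xi_{\ea\eb}+\xi_{\eb\ec}+\xi_{\ec\ea}=0 .
\]
If $\ea$ and $\eb$ lie in the same direction from $x$, then $\xi_{\ea\eb}=0$ near $x$, as one sees by taking $\ec$ in another direction. Choose ends $\ea_0,\dots,\ea_n$, one in each direction. The germs $\xi_{\ea_0\ea_k}$ then generate all the others modulo $\Aff_B$. They restrict to a basis of the harmonic germs modulo constants. This proves (F1) and (F2).

Pulling back to $\mc C$ shows that $\mc C_i$ satisfies (F2), and that its affine germs are harmonic or constant on fibers as required. If the path from $\ea$ to $\eb$ survives in $\mc C_i$, then $\xi_{\ea\eb|\ec}$ is zero or a cross ratio on each retracted branch, so it descends. These functions supply all harmonic germs.
\end{proof}

\subsection{Balancing}

\begin{proposition}\label{prop:cycle}
The weights $\alpha_B$ form a cycle.
\end{proposition}

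\begin{proof}
Cross ratios are linear along the edges of $B$. At a point with $j=0$ their charts avoid the core, so by Lemma \ref{lem:star} they are constant on the edges of nonzero weight. By Lemma \ref{lem:types} and (G1), three kinds of vertices $b$ remain. For each we give equations for the adjacent cones with $w\neq0$.
\begin{itemize}
\item[(i)] The map is of kind (a) and has one four-valent vertex. The equations are the two coordinates of the closing condition $\sum l_eu_e=0$, summed over the cycle.
\item[(ii)] A mark sits at an end of a centered doubled segment, at a four-valent vertex. The equations are the closing condition along the segment, and the equality of the distances from the cycle to the two endpoints of the weight-two edge.
\item[(iii)] The whole weight-two edge is doubled, so there are two four-valent vertices. Choose coordinates in which this edge is horizontal. The three resolutions of either vertex contribute $0$, $+1$ or $-1$ times the new length to the vertical closing condition. So a nonzero contribution at one end must be matched at the other end, with the same length. If both contributions vanish, the weight is nonzero only for a centered segment, and again the new lengths agree. Treating them as one variable, we are left with the horizontal closing condition.
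\end{itemize}
In each case there are three cones, all with $w=1$, and each resolution of a four-valent vertex occurs in exactly one of them. Let $l\in\R^m$ be the lengths of the old bounded edges, and let $s$ be the new length. Here $m=16,16,15$ respectively.

Call a function a \emph{period} if it is the integral of a balanced assignment of slopes along a path without backtracking, where the path is closed, or begins and ends inside edges of slope zero. Cross ratios, the coordinates of $h(x_i)-h(x_1)$, and the equations above are combinations of periods. On the $k$-th cone write a period as $\lambda(l)+c_ks$. Let $r\in\Z^m$ count the ends of each edge at four-valent vertices. We claim that
\begin{equation}\label{eq:three}
c_1+c_2+c_3=\lambda(r).
\end{equation}
Consider a passage of the path through a four-valent vertex with outgoing slopes $a_1,\dots,a_4$, entering by the first flag and leaving by the second. It contributes $(a_2+a_3)+(a_2+a_4)$ to the left side and $a_2-a_1$ to the right side. These are equal because $\sum a_i=0$.

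The equations, together with the $14$ coordinates of the $h(x_i)-h(x_1)$, form a map to $\R^m$. On the $k$-th cone write it as $Al+s\,y_k$. The matrix $A$ is invertible by (G1), and $\sum y_k=Ar$ by \eqref{eq:three}. The $k$-th edge $e_k$ of $B$ has direction $(-A^{-1}y_k,1)$.

The equations alone are surjective over $\Z$; in (i) this is the definition of kind (a). So $\alpha_B(e_k)$ is the greatest common divisor of the maximal minors of $(A\,|\,y_k)$. By Cramer's rule, $\alpha_B(e_k)$ times the primitive vector of $e_k$ is $|\det A|\,(-A^{-1}y_k,1)$. The order of a period at $b$ is therefore
\[
|\det A|\sum_{k=1}^3\bigl(c_k-\lambda(A^{-1}y_k)\bigr)=|\det A|\,\bigl(\lambda(r)-\lambda(r)\bigr)=0.\qedhere
\]
\end{proof}

\section{Correspondence theorems}\label{sec:corr}

We now evaluate the local terms of Theorem \ref{thm:local} for the two families.

\subsection{Plane cubics}

\begin{proposition}\label{prop:pencil}
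Let $f_i$ be the moduli map of $\mc C_i\to B$. Then
\[
\deg(f_i^*\psi_i\cdot\alpha_B)=432,\qquad \deg(f_{i*}\alpha_B)=24\cdot432 .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:local}, only the points $z$ of Lemma \ref{lem:star} contribute. There are $(3!)^3=216$ of them, one for each labeling of the ends of $R$.

Near $z$, the leg $x_i$ starts at a trivalent vertex of genus zero. Its distance from the core is $D-\delta$, where $D$ is a constant and $\delta$ is as in the table. By Lemma \ref{lem:distance}(2), the function $t-(D-\delta)$ is affine on that leg. So we may take $\delta_z=\delta$, for every $i$.

Let $\nu>0$ be the absolute determinant of $\ev$ on the cone of $z$. Consider an edge $e\subset\sigma$ in the table. The map $s\colon N_\sigma\to\Z$ is surjective, and its kernel is the lattice of the cone of $z$. Hence
\[
\alpha_B(e)\cdot(\text{slope of }s\text{ along }e)=w(\sigma)\,|\det(\ev,s)|=w(\sigma)\,\nu .
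\]
The table now gives
\[
\begin{array}{lll}
\text{in case (E):}&\ord_zj=(1+2)\,\nu,&\ord_z\delta=\tfrac14\,\nu;\\[4pt]
\text{in case (V):}&\ord_zj=(2+2\cdot3)\,\nu,\qquad&\ord_z\delta=\tfrac23\,\nu.
\end{array}
\]
In both cases $\ord_zj=12\ord_z\delta\neq0$. This already proves that the ratio of the two degrees is $1/24$.

It remains to find $\nu$. For a rational curve through general points, $|\det\ev|$ is the product of the vertex multiplicities \cite[Proposition 3.8]{GM}. In case (V) this gives $\nu=3$. In case (E) the two halves of the weight-two edge have equal length, so the lattice of the cone of $z$ has index two in that of $R$. Then $\nu=2\cdot4=8$. Either way $\ord_z\delta=2$, and $216\cdot2=432$.
\end{proof}

\subsection{Admissible covers}
We recall the data of \cite[\S7.2]{CGM}. The space $B_d$ is a union of rays $[0,\infty]$ with a common origin $o$. It parameterizes covers $F$ of a four-marked tree that are totally ramified over the legs $1,2$ and simply ramified over $3,4$. The source over $o$ has a single vertex, of genus one. The retained mark is the leg over $1$, which starts on the core in every fiber.

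The integral structure of $B_d$ is rescaled so that all slopes are multiplied by $M=\lcm(2,d)$. Let $\ell$ be the length of the bounded edge of the target. The rays and their weights $\alpha_{B_d}$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{class}&\text{target}&\text{number of rays}&\text{weight}&\text{slope of }\ell&j\\ \hline
\mathrm{I}&12|34&(d-2)!&(d-1)!&M&2\ell\\
\mathrm{II}&12|34&\binom{d-2}{2}^2(d-4)!&(d-1)!/3&2M&0\\
\mathrm{III}&13|24,\ 14|23&\text{one each}&\gcd(a,a')\,(d-2)!^2&M\lcm(a,a')&\frac{\ell}{a}+\frac{\ell}{a'}\\
\mathrm{IV}&12|34&(d-2)^2(d-3)!&(d-1)!/3&3M&0
\end{array}
\]
Class III occurs for each ordered pair of positive integers with $a+a'=d$. Classes II and IV occur for $d\geq4$ and $d\geq3$ respectively; in both, the two totally ramified legs meet at the genus-one vertex.

Affine functions are generated by the cross ratios of source and target, the functions $\xi$ of the source, and the pull-backs $F^*\xi$ at points of genus zero. One then saturates: a piecewise linear function is affine if a positive multiple of it is.

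This gives a family of tropical curves. For (F1), all generators are harmonic, and the only legs that meet no chart have expansion factor $m\in\{1,2,d\}$. On those, a function $F^*\xi/m$ has slope one. Over $o$ the source has no charts, so (F2) follows from (F2) for the target, by saturation. At the other finite points of $B_d$ all generators are linear in $\ell$, and every such function on the base is affine, which again gives (F2). At infinity, functions on the base are constant. Marks are forgotten as in Proposition \ref{prop:family}.

\begin{proposition}\label{prop:covers}
The weights $\alpha_{B_d}$ form a cycle. With $N=M\,(d-2)!^2$, one has
\[
\deg(f^*\psi_1\cdot\alpha_{B_d})=\frac{N(d^2-1)}6,\qquad \deg(f_*\alpha_{B_d})=4N(d^2-1).
\]
\end{proposition}

\begin{proof}
The rays over each of the three target types contribute the same amount $N\binom{d+1}3$ to $\ord_o\ell$, because
\[
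\binom{d-1}1+\binom{d-1}3+2\binom{d-1}2=\binom{d+1}3=\sum_{a+a'=d}aa' .
\]
A cross ratio of the target equals $\ell$, $-\ell$ and $0$ on the three types, in some order. So $\alpha_{B_d}$ is a cycle.

On the retained leg, $F^*\xi_{21|3}/d=t+\delta$, where $\delta=\ell/d$ over the type $14|23$ and $\delta=0$ elsewhere. Both $j$ and $\delta$ vanish on classes II and IV, so only $o$ contributes in Theorem \ref{thm:local}. There we find
\[
\ord_o\delta=\frac Nd\binom{d+1}3=\frac{N(d^2-1)}6,
\qquad
\ord_oj=2N(d-1)+2Nd(d-1)=2N(d^2-1).\qedhere
\]
\end{proof}

\end{document}
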